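\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\theta}{\vartheta}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{On the Fourier coefficients of products of elliptic gamma functions}
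\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{meromorphic Jacobi forms, elliptic gamma function, quasimodular forms, superconformal index}

\begin{abstract}
We study the Fourier coefficients of balanced products of theta and elliptic gamma functions, in any number of variables and with torsion poles of any order. We prove that they satisfy linear differential equations over the quasimodular forms (with $q$ adjoined, unless the product is strictly balanced), and that they are finite combinations of values of the product at algebraic points. In the strictly balanced case we obtain a convergent expansion at every cusp. The results apply to the superconformal index of every anomaly-free four-dimensional $\mathcal N=1$ gauge theory with semisimple gauge group, rational charges and commensurable nomes, including $\mathcal N=4$ Yang--Mills theory of any rank. No hypothesis on the solutions of the Bethe equations is needed.
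\end{abstract}

\maketitle

\section{Introduction and statement of results}

By the theta decomposition of Eichler and Zagier \cite{EZ}, the Fourier coefficients of a holomorphic Jacobi form in its elliptic variable are modular forms, up to powers of $q$. When poles are present, the coefficients depend on a contour, and moving the contour by a period produces residues. Zwegers \cite{Zw} and Dabholkar, Murthy, and Zagier \cite{DMZ} showed that these residues are a source of mock modularity. Bringmann and Folsom \cite{BF} treated the higher order poles of the Kac--Wakimoto characters, and Olivetto \cite{Ol} treated all forms of positive index with torsion poles. In index zero the constant coefficient is quasimodular, also in several variables \cite{GM,OP}.

A main motivation for this theory is that the coefficients count states of black holes \cite{DMZ}, so that their behavior near the cusps governs the entropy. For black holes in five-dimensional anti-de Sitter space, the counting function is the superconformal index of a four-dimensional gauge theory \cite{KMMR,Ro}. This is again a Fourier coefficient of a meromorphic function on a torus \cite{DO}, but the theta function is now replaced by Ruijsenaars' elliptic gamma function \cite{Ru}
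\[
\Gamma(z;\tau,\sigma):=\prod_{m,n\geq0}\frac{1-e((m+1)\tau+(n+1)\sigma-z)}{1-e(m\tau+n\sigma+z)},\qquad e(z):=e^{2\pi iz}.
\]
Felder and Varchenko \cite{FV} showed that $\Gamma$ is an analogue of a Jacobi form in cohomological degree one. The automorphic properties of the resulting Fourier coefficients are much less understood than in degree zero.

Three lines of work suggest what to expect. First, Beem and Rastelli \cite{BR} predicted modular differential equations for the Schur limit of $\mathcal N=2$ indices, a limit in which the gamma functions collapse to theta functions. Second, Closset, Kim, and Willett \cite{CKW} and Benini and Milan \cite{BM} wrote the index, for $\tau/\sigma\in\Q$, as a finite sum over the solutions of certain Bethe equations. This requires isolated solutions, which already fails for $\mathcal N=4$ Yang--Mills theory with group $\mathrm{SU}(3)$ \cite{AHL,BRi}. Cabo-Bizet and Li \cite{CL} proposed that continuous families of solutions contribute through finitely many points and carried this out for $\mathrm{SU}(3)$. The exact evaluation in higher rank is described as open in \cite{AGMZ}. Third, Arabi Ardehali and Murthy \cite{AM}, building on estimates of Rains \cite{Ra}, studied the index near roots of unity up to exponentially small terms. Those terms were analyzed for the Schur limit in \cite{AMR}.

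In this paper we prove a general theorem in each of these directions. Let $q:=e(\tau)$, $\zeta:=e(z)$, and $\delta_x:=\frac1{2\pi i}\frac{\partial}{\partial x}$. Put
\begin{align*}
\theta(z)=\theta(z;\tau)&:=q^{\frac1{12}}\big(\zeta^{\frac12}-\zeta^{-\frac12}\big)\prod_{n\geq1}(1-\zeta q^n)(1-\zeta^{-1}q^n),\\
G(z)=G(z;\tau)&:=\Gamma(z+\tau;\tau,\tau)=\prod_{n\geq1}\left(\frac{1-\zeta^{-1}q^n}{1-\zeta q^n}\right)^n,
\end{align*}
and $A:=\delta_z\theta/\theta$. If a function $u$ is identically equal to $\lambda\tau+\mu$ with $\lambda,\mu\in\Z$, we call it a \emph{lattice point}, and we write $G^*(u)$ and $\theta^*(u)$ for the leading Laurent coefficients at $u$ in the variable $2\pi i(z-u)$. For all other $u$, these symbols denote the values $G(u)$ and $\theta(u)$.

A \emph{rational form} in $z\in\C^r$ is a function $L=\rho\cdot z+\alpha\tau+\beta$ with $\rho\in\Q^r$ and $\alpha,\beta\in\Q$. It is called \emph{nonconstant} if $\rho\neq0$.

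\begin{definition}\label{def:W}
A gamma product is a finite product
\[
W(z;\tau)=e(L_0)\prod_{j\geq1}G^*(L_j)^{m_j}\theta^*(L_j)^{n_j},
\]
where $m_j,n_j\in\Z$ and the $L_j=\rho_j\cdot z+\alpha_j\tau+\beta_j$ are rational forms. With $\ell_j:=\rho_j\cdot y+\alpha_j$, its anomaly polynomial is
\[
V(y):=\sum_{j\geq1}\left(m_j\left(\frac{\ell_j^3}6-\frac{\ell_j}{12}\right)+n_j\frac{\ell_j^2}2\right)-\ell_0 .
\]
We say that $W$ is balanced if $\deg V\leq1$, and strictly balanced if $V$ is constant.
\end{definition}

If all $m_j$ vanish, then $W$ is a meromorphic Jacobi form up to an exponential factor, and the quadratic part of $V$ is its index. For a vector $u$ of functions we set
\[
W^*(u):=e(L_0(u))\prod_{j\geq1}G^*(L_j(u))^{m_j}\theta^*(L_j(u))^{n_j}.
\]

Call $y\in\R^r$ \emph{generic} if it lies on no rational affine hyperplane. If $\Phi$ is periodic under $N\Z^r$, its mean at height $y$ is
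\[
\langle\Phi\rangle_y:=N^{-r}\int_{[0,N]^r}\Phi(x+y\tau;\tau)\,dx .
\]
The Fourier coefficients of $W$ at a generic height $y$ are the means $\langle e(-\nu\cdot z)W\rangle_y$ with $\nu\in\Q^r$. The factor $e(-\nu\cdot z)$ adds $\nu\cdot y$ to $V$. It therefore preserves balance, and exactly one $\nu$ makes a balanced product strictly balanced. So it suffices to study the \emph{constant term}
\[
h(\tau):=\langle W\rangle_y ,
\]
which is holomorphic on $\HH$. As usual, $E_2,E_4,E_6$ are the normalized Eisenstein series.

\begin{theorem}\label{thm:ode}
If $W$ is strictly balanced, then there are $f_0,\dots,f_n\in\C[E_2,E_4,E_6]$, not all zero, such that
\[
\sum_{k=0}^nf_k\,\delta_\tau^kh=0 .
\]
If $W$ is balanced, then the same holds with $f_k\in\C[q,E_2,E_4,E_6]$.
\end{theorem}

We can also evaluate $h$. A holomorphic function on a disc in $\HH$ is called \emph{algebraic} if it is algebraic over $\C(j)$ in the strictly balanced case, and over $\C(j,q)$ otherwise. Here $j$ is the modular invariant. An \emph{algebraic point} is a holomorphic function $u(\tau)$ which is a lattice point or for which $\wp(u(\tau);\tau)/\eta(\tau)^4$ is algebraic.

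\begin{theorem}\label{thm:closed}
If $W$ is balanced, then near every point outside a discrete subset of $\HH$ there is a finite decomposition
\[
h=\sum_kC_k\,W^*(u_k).
\]
Each $u_k$ is a vector of algebraic points. Each $C_k$ is a polynomial, with algebraic functions as coefficients, in $\eta^{\pm2}$, $E_2$, and values of $A$ at algebraic points.
\end{theorem}

The third result describes $h$ under the modular group. Let $\overline B_3$ be the $1$-periodic function which agrees with the third Bernoulli polynomial on $[0,1]$.

\begin{theorem}\label{thm:cusp}
Let $W$ be strictly balanced, and let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ with $c\neq0$. Put $T:=c\tau+d$ and
\[
\Psi_\gamma(\xi):=-\frac1{6c}\sum_{j\geq1}m_j\overline B_3(\rho_j\cdot\xi+a\alpha_j+c\beta_j).
\]
Then there are $M\in\mathbb N$, finitely many $\xi_k\in\Q^r$ and $\lambda_k,\mu_k\in\C$, and Laurent polynomials $p_{k,n}$, such that
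\begin{equation}\label{eq:cusp}
h(\gamma\tau)=\sum_ke\left(\Psi_\gamma(\xi_k)T^2+\lambda_kT+\frac{\mu_k}T\right)\sum_{n\gg-\infty}p_{k,n}(T)\,q^{\frac nM}
\end{equation}
whenever $\im(\tau)$ is sufficiently large. The series converge there.
\end{theorem}

Since $\gamma\tau-\frac ac=-\frac1{cT}$, formula \eqref{eq:cusp} is an exact expansion near a root of unity. Its exponents have the shape found in \cite{AM}, and it includes all exponentially small terms.

We now state the application. Take a compact connected semisimple Lie group of rank $r$, with set of roots $\Delta$, and a finite-dimensional representation of it. To each irreducible summand attach rational numbers $0<R<2$ and $\beta$, and write $R_\rho,\beta_\rho$ for the numbers attached to a weight $\rho$. These data are \emph{anomaly-free} if
\begin{equation}\label{eq:anomaly}
\sum_\rho(\rho\cdot y)^3=0,\qquad \sum_\rho(R_\rho-1)(\rho\cdot y)^2+\sum_{\varrho\in\Delta}(\varrho\cdot y)^2=0
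\end{equation}
for all $y$, where weights are counted with multiplicity. In coordinates in which all weights are integral, the superconformal index is a constant multiple of
\[
I(\tau,\sigma):=\prod_{n\geq1}(1-e(n\tau))^r(1-e(n\sigma))^r\int_{[0,1]^r}
\frac{\prod_\rho\Gamma\big(\rho\cdot x+\frac{R_\rho}2(\tau+\sigma)+\beta_\rho;\tau,\sigma\big)}{\prod_{\varrho\in\Delta}\Gamma(\varrho\cdot x;\tau,\sigma)}\,dx .
\]

\begin{corollary}\label{cor:index}
For anomaly-free data and $k,l\in\mathbb N$, the integral in $I(k\tau,l\tau)$ equals $h(kl\tau)$, where $h$ is the constant term of a strictly balanced gamma product. In particular, Theorems \ref{thm:closed} and \ref{thm:cusp} apply to $h$, and $I(k\tau,l\tau)$ satisfies a nontrivial linear differential equation with coefficients in $\C[E_2,E_4,E_6]$.
\end{corollary}

For example, $\mathcal N=4$ Yang--Mills theory corresponds to three copies of the adjoint representation with $R=\frac23$.

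\begin{remark}
Some balancing condition is needed. For $W=1/\theta(z)$ the polynomial $V$ is quadratic. The coefficient of $\zeta^{1/2}$ at height $0<y<1$ is $-\eta^{-2}\sum_{n\geq0}(-1)^nq^{n(n+1)/2}$, and this partial theta series has a divergent asymptotic expansion as $q\to1$.
\end{remark}

\begin{remark}
The $f_k$ in Theorem \ref{thm:ode} may have mixed weight, and the equation may have singular points in $\HH$. We do not claim that the points $u_k$ are canonical, and we do not determine which terms of \eqref{eq:cusp} are nonzero. Irrational charges and incommensurable $\tau,\sigma$ are not treated.
\end{remark}

Section 2 collects the properties of $\theta$ and $G$ that we use. In Section 3 we compute the elliptic transformation of a gamma product and the effect of moving the contour. Theorem \ref{thm:ode} is proved in Section 4 by a dimension count, and Theorem \ref{thm:closed} in Section 5 by integrating one variable at a time. Section 6 contains the proofs of Theorem \ref{thm:cusp} and Corollary \ref{cor:index}.

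\section{The functions $\theta$ and $G$}

Let $\omega:=\eta^2$, $P:=\wp/(2\pi i)^2$, and $P':=\delta_zP$. We recall the classical identities
\begin{equation}\label{eq:classical}
A(z+\lambda\tau+\mu)=A(z)-\lambda,\quad \delta_zA=\frac{E_2}{12}-P,\quad \delta_zP'=6P^2-\frac{E_4}{24},\quad P'(z)=-\omega^3\frac{\theta(2z)}{\theta(z)^4},
\end{equation}
where $\lambda,\mu\in\Z$. If $u=\alpha\tau+\beta$ with $\alpha,\beta\in\Q$ is not a lattice point, then $A(u)+\alpha$, $P(u)$, and $P'(u)$ are modular forms of weights $1$, $2$, and $3$ on a congruence subgroup.

Although $G$ is not a Jacobi form, both of its logarithmic derivatives are polynomials in $A$, $P$, and $P'$.

\begin{lemma}\label{lem:log}
We have
\[
\delta_\tau\log\theta=\frac{A^2-P}2,\qquad \delta_z\log G=\frac1{12}+\frac{P-A^2}2,\qquad \delta_\tau\log G=\frac{P'}3+AP-\frac{A^3}3 .
\]
The ring $\C[A,P,P',E_2,E_4,E_6]$ is stable under $\delta_z$ and $\delta_\tau$.
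\end{lemma}

\begin{proof}
The first formula is the heat equation $2\delta_\tau(\eta\theta)=\delta_z^2(\eta\theta)$. The product expansions give $\delta_z\log G=\frac1{12}-\delta_\tau\log\theta$, which is the second. Differentiating the first formula in $z$, and using \eqref{eq:classical} and $12\delta_\tau E_2=E_2^2-E_4$, we find
\[
\delta_\tau A=A\,\delta_zA-\frac{P'}2,\qquad \delta_\tau P=AP'+2P^2+\frac{E_2P}6-\frac{E_4}{36}.
\]
With Ramanujan's differential equations this gives the last assertion. It also shows that both sides of the third formula are mapped by $\delta_z$ to
\[
AP'+P^2+\frac{E_2P}{12}-\frac{E_4}{72}-A^2\delta_zA .
\]
As both sides are odd in $z$, they are equal.
\end{proof}

The product expansions and induction on $|n|$ give, for $n\in\Z$,
\begin{equation}\label{eq:shift}
\begin{aligned}
\theta(z+n\tau)&=(-1)^ne\left(-nz-\frac{n^2}2\tau\right)\theta(z),\\
G(z+n\tau)&=(-1)^{\frac{n(n-1)}2}e\left(-\frac{n^2}2z-\left(\frac{n^3}6-\frac n{12}\right)\tau\right)\theta(z)^nG(z).
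\end{aligned}
\end{equation}

\begin{lemma}\label{lem:laurent}
Expand $G(u+t)/G^*(u)$, $\theta(u+t)/\theta^*(u)$, $A(u+t)$, $P(u+t)$, and $P'(u+t)$ in powers of $2\pi it$.
\begin{enumerate}
\item If $u$ is not a lattice point, then the coefficients are polynomials in $A(u)$, $P(u)$, $P'(u)$, $E_2$, and $E_4$.
\item If $u$ is a lattice point, then they lie in $\C[E_2,E_4,E_6]$. Moreover, each of $G^*(u)$ and $\theta^*(u)$ is a constant multiple of $\omega^nq^\kappa$ for some $n\in\Z$ and $\kappa\in\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma \ref{lem:log} and \eqref{eq:classical}. For (2), use in addition the Laurent expansion of $\wp$, formula \eqref{eq:shift}, and the values $G(0)=1$ and $\theta^*(0)=\omega$.
\end{proof}

\section{Gamma products}

We treat the two cases of Theorem \ref{thm:ode} together. In the strictly balanced case we let $K_0:=\C(E_2,E_4,E_6)$, and all gamma products below are understood to be strictly balanced. Otherwise we let $K_0:=\C(q,E_2,E_4,E_6)$, and all gamma products are balanced.

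Let $K$ be the field of meromorphic functions on $\HH$ that are algebraic over $K_0$. It is stable under $\delta_\tau$, and it contains $\omega$ and all modular forms on congruence subgroups. We also put $X:=P/\omega^2$ and $Y:=P'/\omega^3$. These functions have weight zero.

\subsection{The elliptic transformation}
A substitution $z\mapsto gz+y_0\tau+x_0$, with $g\in\GL_r(\Q)$ and $x_0,y_0\in\Q^r$, replaces $V(y)$ by $V(gy+y_0)$. Thus it preserves both kinds of balance. It also preserves means, with the corresponding change of height. After replacing $z$ by a multiple of $z$, we may therefore assume that $W$ is \emph{normalized}: all $\rho_j$ lie in $4N\Z^r$, where $N$ is a common denominator of the $\alpha_j$ and $\beta_j$. Each factor of $W$ is then periodic under $\Z^r$.

\begin{proposition}\label{pro:Q}
Let $W$ be normalized and let $\lambda\in\Z^r$. Then $W(z+\lambda\tau)=Q_\lambda(z)W(z)$, where
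\begin{equation}\label{eq:Q}
Q_\lambda=q^{V(0)-V(\lambda)}\prod_{\substack{j\geq1\\ \rho_j\cdot\lambda\neq0}}\theta_j^{\,m_j\rho_j\cdot\lambda},\qquad
\theta_j:=e\left(\alpha_j\rho_j\cdot z+\frac{\alpha_j^2}2\tau\right)\theta(L_j).
\end{equation}
The product over $j$ is a rational function of the $X(z_i)$ and $Y(z_i)$ whose coefficients are modular functions on a congruence subgroup. In particular, $Q_\lambda$ is elliptic and $Q_{\lambda+\lambda'}=Q_\lambda Q_{\lambda'}$.
\end{proposition}

\begin{proof}
Apply \eqref{eq:shift} to each factor, with $n=\rho_j\cdot\lambda$. By the normalization, all roots of unity that occur equal $1$. We obtain \eqref{eq:Q} with the additional factor $e\big(-z\cdot(\nabla V(\lambda)-\nabla V(0))\big)$, and this is $1$ because $\deg V\leq1$.

The function $\theta_j$ is a theta function with rational characteristics divided by $\eta$. Hence it transforms as a Jacobi form of weight $0$ and index $\frac12(\rho_j\cdot z)^2$ on a congruence subgroup. Its character on the lattice is trivial by the normalization. The index of the product is $\frac12\sum_jm_j(\rho_j\cdot\lambda)(\rho_j\cdot z)^2$. This is the derivative of the cubic part of $V$ in the direction $\lambda$, so it vanishes. The product is therefore a rational function on the $r$-th fiber power of the universal elliptic curve of some level.
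\end{proof}

For superconformal indices, the $Q_\lambda$ are essentially the Bethe operators of \cite{BM,CKW}.

\subsection{Moving the contour}
An \emph{integrand} is a $K$-linear combination of functions $fW$, where $W$ is a gamma product and $f$ is a product of factors $A(L)$, $P(L)$, $P'(L)$ with nonconstant rational forms $L$. The next statement plays the role of the computation of the polar part in \cite{BF,DMZ,Ol}. We denote by $\mathbf e_1,\dots,\mathbf e_r$ the standard basis of $\Z^r$.

\begin{proposition}\label{pro:wall}
Let $\Phi$ be an integrand in $r\geq1$ variables, and let $y$ be generic. Then $\langle\Phi\rangle_{y+\mathbf e_i}-\langle\Phi\rangle_y$ is a finite sum of means, at generic heights, of integrands in $r-1$ variables.
\end{proposition}

\begin{proof}
The heights at which the contour meets a pole of $\Phi$ lie in a locally finite union of rational hyperplanes. By Cauchy's theorem, the mean is locally constant on the complement. Since $y$ is generic, the segment from $y$ to $y+\mathbf e_i$ crosses these hyperplanes at finitely many points, and each such point lies on only one rational hyperplane.

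Consider one crossing. After a rational substitution, the hyperplane is $y_r=0$ and the other coordinates of the crossing point are generic. The poles being crossed are then of the form $z_r=\beta$ with $\beta\in\Q$, and they are finite in number modulo the period. The jump of the mean is a constant times the sum of the means of the functions $\Res_{z_r=\beta}\Phi$. By Lemma \ref{lem:laurent}, these residues are integrands. Indeed, their gamma products are the $W^*(z_1,\dots,z_{r-1},\beta)$, with anomaly polynomials $V(y_1,\dots,y_{r-1},0)$, and the values of $A,P,P'$ at nonzero torsion points belong to $K$.
\end{proof}

\section{The differential equation}

We show that the derivatives $\delta_\tau^k\Phi$ of an integrand are linearly dependent modulo derivatives and differences in $z$. This is the principle of creative telescoping \cite{Ze}. The required finiteness comes from the following version of Bernstein's dimension count \cite{Be}.

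\begin{lemma}\label{lem:count}
Let $\cM=\bigcup_d\cM_d$ be an increasing union of $K$-vector spaces with $\dim\cM_d=O(d^n)$. Let $\mathsf a_1,\dots,\mathsf a_n$ and $\mathsf b_1,\dots,\mathsf b_n$ be endomorphisms of $\cM$ such that
\[
[\mathsf a_i,\mathsf a_j]=0,\qquad[\mathsf a_i,\mathsf b_i]=1,\qquad[\mathsf a_j,\mathsf b_i]=0\quad\text{if }j<i .
\]
Assume that $\mathsf a_i\cM_d\subset\cM_{d+C}$ for some $C\in\mathbb N$ and all $i,d$. Then $\cM/\sum_i\mathsf a_i\cM$ has finite dimension.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Write $\mathsf a=\mathsf a_1$, $\mathsf b=\mathsf b_1$, and $\cM^0:=\bigcup_m\ker\mathsf a^m$. If $\mathsf a^mv=0$ with $m\geq1$, then $\mathsf a^m\mathsf bv=m\mathsf a^{m-1}v$, so $v-\frac1m\mathsf a\mathsf bv$ is killed by $\mathsf a^{m-1}$. Hence $\cM^0\subset\mathsf a\cM$.

It follows that $\mathsf a$ is injective on $\overline{\cM}:=\cM/\cM^0$, with cokernel $\cM':=\cM/\mathsf a\cM$. For the images of the filtration we get $\dim\cM'_d\leq\dim\overline{\cM}_d-\dim\overline{\cM}_{d-C}$. Therefore
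\[
d\dim\cM'_d\leq\sum_{k=1}^d\dim\cM'_{d+kC}\leq\dim\overline{\cM}_{d+dC}=O(d^n).
\]
The remaining operators commute with $\mathsf a$, so they act on $\cM'$, and the induction hypothesis applies.
\end{proof}

Let $S_i$ denote the shift $z\mapsto z+\tau\mathbf e_i$.

\begin{proposition}\label{pro:telescope}
Let $\Phi=fW$ be an integrand, with $W$ normalized and with all forms in $f$ having integral $\rho$. Then there are $g_k\in K$, not all zero, and integrands $\Phi_i,\widetilde\Phi_i$ such that
\begin{equation}\label{eq:telescope}
\sum_kg_k\delta_\tau^k\Phi=\sum_{i=1}^r\left((S_i-1)\Phi_i+\delta_{z_i}\widetilde\Phi_i\right).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Lambda$ consist of $z_1,\dots,z_r$ and of the nonconstant forms occurring in $W$ and $f$. Let $\cA$ be the $K$-algebra generated by
\[
A(L),\ P(L),\ P'(L)\quad(L\in\Lambda),\qquad Q_{\mathbf e_i}^{\pm1},\ P'(z_i)^{-1}\quad(1\leq i\leq r),
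\]
and put $\cM:=\cA W$. All elements of $\cM$ are integrands. Indeed, $Q_\lambda W$ is a translate of $W$, and multiplication by $P'(z_i)^{-1}=-\omega^{-3}\theta(z_i)^4/\theta(2z_i)$ does not change the anomaly polynomial.

By Lemma \ref{lem:log} and Lemma \ref{lem:laurent}, the logarithmic derivatives of $W$ and of the $Q_{\mathbf e_i}$, in every variable including $\tau$, lie in $\cA$. Together with \eqref{eq:classical} and Proposition \ref{pro:Q}, this shows that $\cM$ is stable under $\delta_\tau$, $\delta_{z_i}$, and $S_i^{\pm1}$. Let $\cM_d$ be $W$ times the span of the monomials of degree at most $d$ in the generators. Each of these operators raises $d$ by a bounded amount.

The functions $P(L)$, $P'(L)$, $Q_{\mathbf e_i}$, and $A(L)-\sum_i(\rho\cdot\mathbf e_i)A(z_i)$ are elliptic, and they lie in the field generated over $K$ by the $P(z_i)$ and $P'(z_i)$. This follows from Proposition \ref{pro:Q} and the addition formulas for the Weierstrass functions. Thus $\cA$ is a finitely generated domain which is algebraic over the field generated by $K$ and the $2r$ functions $A(z_i),P(z_i)$. Consequently $\dim_K\cM_d=O(d^{2r})$.

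We now apply Lemma \ref{lem:count} with $n=2r$ and
\[
\mathsf a_i:=S_i-1,\qquad\mathsf b_i:=-A(z_i)S_i^{-1},\qquad\mathsf a_{r+i}:=\delta_{z_i}\circ P'(z_i)^{-1},\qquad\mathsf b_{r+i}:=P(z_i).
\]
These operators are $K$-linear. The commutation relations hold because $P$ and $P'$ are elliptic, $A(z+\tau)=A(z)-1$, and $\delta_zP=P'$. So the classes of the $\delta_\tau^k\Phi$ in $\cM/\sum_i\mathsf a_i\cM$ are linearly dependent, which is \eqref{eq:telescope}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ode}]
Call a meromorphic function on $\HH$ \emph{holonomic} if its derivatives span a finite-dimensional $K$-vector space. Holonomic functions form a $K$-vector space. We prove by induction on $r$ that the mean of every integrand at a generic height is holonomic.

For $r=0$ this holds because the logarithmic derivative of a gamma product lies in $K$. Let $r\geq1$. By linearity and rescaling, we may assume that $\Phi$ is as in Proposition \ref{pro:telescope}. Derivatives in $z$ have mean zero. In particular, $\delta_\tau\langle\Phi\rangle_y=\langle\delta_\tau\Phi\rangle_y$, even though the contour moves with $\tau$. Taking means in \eqref{eq:telescope} gives
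\[
\sum_kg_k\delta_\tau^k\langle\Phi\rangle_y=\sum_i\big(\langle\Phi_i\rangle_{y+\mathbf e_i}-\langle\Phi_i\rangle_y\big).
\]
The right-hand side is holonomic by Proposition \ref{pro:wall} and the induction hypothesis. Hence so is $\langle\Phi\rangle_y$.

Thus $h$ satisfies a linear differential equation over a finite extension of $K_0$. Such an extension is stable under $\delta_\tau$, so the derivatives of $h$ span a finite-dimensional space over $K_0$ as well. It remains to clear denominators.
\end{proof}

\section{A finite decomposition of the constant term}

In one variable, if $Q_1\neq1$, then $W=(S_1-1)\big(W/(Q_1-1)\big)$, so $h$ is a finite sum of residues. This is the device of Benini and Milan \cite{BM}. In several variables we do not divide by all the $Q_{\mathbf e_i}-1$ at once. We instead identify a class of functions that is preserved by integration in a single variable. Iterated integration was used for Schur indices by Pan and Peelaers \cite{PP}. Throughout this section, $W$ is fixed and normalized.

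\subsection{Elementary functions}
Let $\cF_0:=\C(E_4/\omega^4,E_6/\omega^6)$, with $q$ adjoined if $W$ is not strictly balanced. This is a finite extension of $\C(j)$, respectively of $\C(j,q)$. Let $\cF_s$ be the field generated over $\cF_0$ by the $X(z_i)$ and $Y(z_i)$ with $i\leq s$.

A holomorphic function on a ball in $\C^s\times\HH$ is \emph{algebraic} if it is algebraic over $\cF_s$. A holomorphic function $u$ is an \emph{algebraic point} if it is a lattice point or if $X(u)$ is algebraic. For $s=0$ these are the notions of the introduction. By the addition theorem, algebraic points form a $\Q$-vector space containing the rational forms. We shrink balls whenever it is convenient.

\begin{definition}
A meromorphic function on $\C^s\times\HH$ is elementary if on some ball it is a finite sum of terms
\begin{equation}\label{eq:term}
R\,\omega^kE_2^{\,l}\,A(v_1)\cdots A(v_n)\,W^*(u).
\end{equation}
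Here $R$ is algebraic, $k\in\Z$, $l\geq0$, the $v_i$ are algebraic points other than lattice points, and $u$ is a vector of $r$ algebraic points.
\end{definition}

The \emph{data} of such an expression are the functions $R$, together with $X(v)$ and $Y(v)$, where $v$ runs through those of the $v_i$, $u_i$, and $L_j(u)$ that are not lattice points. Let $Z\subset\C^s\times\HH$ consist of the poles of the coefficients of their minimal polynomials over $\cF_s$ and of the zeros of the discriminants. This is a proper analytic subset, and it is invariant under lattice translations of $z$.

The data continue holomorphically along every path in the complement of $Z$, which is connected. So do the points $v$, by lifting from the Weierstrass cubic, and they never meet the lattice. Hence an elementary function has an expression of the above kind near \emph{every} point outside $Z$. It follows that elementary functions form a module over $\cF_s[A(z_s)]$ which is stable under $S_s$.

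\begin{lemma}\label{lem:recurrence}
If $F$ is elementary, then $\Pi(S_s)F=0$ for some nonzero polynomial $\Pi$ over $\cF_s$.
\end{lemma}

\begin{proof}
Fix an expression for $F$ on a ball $U$ disjoint from $Z$. Let $\cF'$ be the finite extension of $\cF_s$ generated by all roots, on $U$, of the minimal polynomials of the data, and by the coefficients of the $Q_{\mathbf e_i}$. For $m\in\Z$, continue the expression to $U+m\tau\mathbf e_s$ and translate back. This expresses $S_s^mF$ on $U$, each term \eqref{eq:term} being replaced by a term whose data are roots of the same polynomials.

As $m$ varies, there are therefore finitely many possibilities for $R$, and finitely many for the $v_i$ and $u$ modulo the lattice. Translating $v_i$ by a lattice point changes $A(v_i)$ by an integer.

Suppose that $u'$ and $u''=u'+\lambda\tau+\mu$ both arise from $u$, with $\lambda,\mu\in\Z^r$. If $L_j(u)$ is a lattice point, then $L_j(u')=L_j(u)=L_j(u'')$, and so $\rho_j\cdot\lambda=\rho_j\cdot\mu=0$. If it is not, then neither is $L_j(u')$. By \eqref{eq:Q}, the function $Q_\lambda$ is thus regular and nonzero at $u'$, and
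\[
W^*(u'')=Q_\lambda(u')W^*(u').
\]
The factor $Q_\lambda(u')$ lies in $\cF'$, since it is the value of a rational function defined over $\cF'$ at a point defined over $\cF'$.

So all the $S_s^mF$ lie in one finite-dimensional vector space over $\cF'$. They are therefore linearly dependent over $\cF_s$.
\end{proof}

\begin{lemma}\label{lem:primitive}
Let $F$ be elementary. Then $F=(S_s-1)\widetilde F$ for some linear combination $\widetilde F$ of the $S_s^mF$ with coefficients in $\cF_s[A(z_s)]$.
\end{lemma}

\begin{proof}
Put $D:=S_s-1$. It commutes with multiplication by elements of $\cF_s$. By Lemma \ref{lem:recurrence}, $F$ is killed by an operator $D^m(1-D\,\Pi_1(D))$, with $\Pi_1$ a polynomial over $\cF_s$. Hence $F=D\,\Pi_1(D)F+F^\circ$ with $D^mF^\circ=0$.

The function $x:=-A(z_s)$ satisfies $S_sx=x+1$. Therefore
\[
D\left(\binom{x+k}{k+1}D^kF^\circ\right)=\binom{x+k}kD^kF^\circ+\binom{x+k+1}{k+1}D^{k+1}F^\circ .
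\]
The alternating sum of these identities telescopes, so we may take
\[
\widetilde F:=\Pi_1(D)F+\sum_{k=0}^{m-1}(-1)^k\binom{x+k}{k+1}D^kF^\circ .\qedhere
\]
\end{proof}

We write $z':=(z_1,\dots,z_{s-1})$.

\begin{lemma}\label{lem:residue}
Let $F$ be elementary on $\C^s\times\HH$, and let $v$ be an algebraic point on a ball $U'\subset\C^{s-1}\times\HH$. Then, on a smaller ball, $\Res_{z_s=v}F$ is a finite sum of terms \eqref{eq:term} in $s-1$ variables.
\end{lemma}

\begin{proof}
Put $z_s=v+t$. After shrinking $U'$ and choosing $\varepsilon$ small, the set $U'\times\{0<|t|<\varepsilon\}$ is disjoint from $Z$. Continue an expression for $F$ to this set. For a suitable $M$, its data become convergent Laurent series in $\sigma:=(2\pi i\omega t)^{1/M}$. We may assume that their leading coefficients do not vanish on $U'$.

By \eqref{eq:classical}, the expansions of $X(v+t)$ and $Y(v+t)$ in $\sigma$ have coefficients algebraic over $\cF_{s-1}$. The same then holds for every element of $\cF_s$. By the Newton--Puiseux theorem over the algebraic closure of $\cF_{s-1}$, it holds for the data.

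Let $w$ be one of the points $v_i$, $u_i$, $L_j(u)$, and assume that it is not a lattice point. The point $(X(w):Y(w):1)$ of the projective cubic extends holomorphically to $\sigma=0$. Hence $w$ is holomorphic in $\sigma$, and its value $w^0$ at $\sigma=0$ is an algebraic point. If $Y(w)=0$ identically, then $w=w^0$. Otherwise
\[
2\pi i\omega\,\frac{\partial w}{\partial\sigma}=\frac1{Y(w)}\frac{\partial X(w)}{\partial\sigma}.
\]
In both cases $2\pi i\omega(w-w^0)$ is a power series in $\sigma$ with algebraic coefficients and without constant term.

Let $\cP$ be the ring generated by $\omega^{\pm1}$, $E_2$, the algebraic functions, and the values of $A$ at algebraic points, all in $s-1$ variables. It contains $E_4$, $E_6$, and the values of $P$ and $P'$ at algebraic points other than lattice points. Substitute the series $w-w^0$ into the expansions of Lemma \ref{lem:laurent} at $w^0$, and into the exponential $e(L_0)$. Each term \eqref{eq:term} becomes $W^*(u^0)$ times a Laurent series in $\sigma$ with coefficients in $\cP$. The residue of $F$ is $(2\pi i\omega)^{-1}$ times the coefficient of $\sigma^{-M}$ in the sum of these terms.
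\end{proof}

\subsection{Integration in one variable}
The \emph{height} of $z_i$ is $\im(z_i)/\im(\tau)$. For $0\leq s\leq r$, define
\[
F_s(z_1,\dots,z_s;\tau):=\int_{[0,1]^{r-s}}W(z_1,\dots,z_s,x_{s+1}+y_{s+1}\tau,\dots,x_r+y_r\tau;\tau)\,dx
\]
when the heights of $z_1,\dots,z_s$ are close to $y_1,\dots,y_s$. Thus $F_r=W$ and $F_0=h$.

\begin{lemma}\label{lem:continuation}
The function $F_s$ extends meromorphically to $\C^s\times\HH$ and is periodic under $\Z^s$. Its poles lie in a finite union of sets $\{L\in\Z\tau+\Z\}$, where the $L$ are nonconstant rational forms.
\end{lemma}

\begin{proof}
We use descending induction on $s$. The poles of $F_s$ that involve $z_s$ lie on graphs $z_s=L(z')$. Here $L$ runs through finitely many rational forms and their translates by $\frac1N(\Z\tau+\Z)$, for some $N$. Call such a graph \emph{upper} or \emph{lower} according as its height is greater or less than $y_s$ when $z'$ has heights $y_1,\dots,y_{s-1}$. Equality does not occur, because $y$ is generic.

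Near any $(z',\tau)$, choose a height $t$ that avoids all the graphs, and form
\[
\int_0^1F_s(z',x+t\tau;\tau)\,dx+2\pi i\sum_{\substack{L\text{ upper}\\\text{below }t}}\Res_{z_s=L}F_s-2\pi i\sum_{\substack{L\text{ lower}\\\text{above }t}}\Res_{z_s=L}F_s .
\]
The sums are taken modulo $\Z$, so they are finite. By the residue theorem, the expression is independent of $t$, and it continues $F_{s-1}$. Periodicity persists by the identity theorem.

Singularities arise only from poles of $F_s$ that do not involve $z_s$, or where two distinct graphs meet. The latter can happen only if their difference is a nonconstant rational form, since a nonzero $\alpha\tau+\beta$ has no zero in $\HH$. The poles therefore have the required shape.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
We show by descending induction that every $F_s$ is elementary. This is clear for $F_r=W$. Suppose that $F_s$ is elementary, and let $\widetilde F_s$ be given by Lemma \ref{lem:primitive}. It is elementary and $1$-periodic in $z_s$.

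As a function of $z_s$, the poles of $\widetilde F_s$ come from translates of $F_s$, from $A(z_s)$, and from finitely many elements of $\cF_s$. Those of the first two kinds are rational forms in $z'$, by Lemma \ref{lem:continuation}. Those of the third kind are points of the cubic that are algebraic over $\cF_{s-1}$. So, on a suitable small ball in the original domain of $F_{s-1}$, the poles with height in a neighborhood of $[y_s,y_s+1]$ are given modulo $\Z$ by finitely many distinct algebraic points.

After moving $y_s$ slightly and shrinking the ball, none of them has height $y_s$ or $y_s+1$. The residue theorem on $\C/\Z$ then gives
\[
F_{s-1}=\int_0^1\left(\widetilde F_s(z',x+(y_s+1)\tau)-\widetilde F_s(z',x+y_s\tau)\right)dx=-2\pi i\sum_v\Res_{z_s=v}\widetilde F_s ,
\]
where $v$ runs through the poles between the two contours. By Lemmas \ref{lem:residue} and \ref{lem:continuation}, $F_{s-1}$ is elementary. For $s=0$ the set $Z$ is discrete, and the theorem follows.
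\end{proof}

\section{Proofs of Theorem \ref{thm:cusp} and Corollary \ref{cor:index}}

We first compute the variation of $\theta$ and $G$ along a point. Let $u(\tau)$ be holomorphic and not a lattice point. Write $\dot u:=du/d\tau$, and define
\[
B[u]:=\dot u+A(u),\qquad H_2[u]:=\frac{B[u]^2-P(u)}2,\qquad H_3[u]:=\frac{P'(u)}3+B[u]P(u)-\frac{B[u]^3}3 .
\]
These functions do not change if a lattice point is added to $u$. Lemma \ref{lem:log} and the chain rule give
\begin{equation}\label{eq:total}
\begin{aligned}
\delta_\tau\big[\log\theta(u(\tau);\tau)\big]&=H_2[u]-\frac{\dot u^2}2,\\
\delta_\tau\big[\log G(u(\tau);\tau)\big]&=\frac{\dot u}{12}-\frac{\dot u^3}6+\dot uH_2[u]+H_3[u].
\end{aligned}
\end{equation}

Let $w(\tau):=Tu(\gamma\tau)$. The transformation law of the theta function says that
\begin{equation}\label{eq:modular}
\theta(w/T;\gamma\tau)=\chi(\gamma)\,e\left(\frac{cw^2}{2T}\right)\theta(w;\tau),\qquad A(w/T;\gamma\tau)=TA(w;\tau)+cw,
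\end{equation}
with a root of unity $\chi(\gamma)$. Since $\dot u(\gamma\tau)=T\dot w-cw$, we get $B[u](\gamma\tau)=TB[w](\tau)$. Hence
\begin{equation}\label{eq:H}
H_k[u](\gamma\tau)=T^kH_k[w](\tau)\qquad(k=2,3).
\end{equation}

Let $\cO$ be the ring of functions that are given, for large $\im(\tau)$, by a convergent power series in $q^{1/M}$ for some $M$. We write $f(\infty)$ for the constant term of $f\in\cO$. In the next proposition, ``algebraic'' refers to $\C(j)$.

\begin{proposition}\label{pro:cusp}
Let $u$ be an algebraic point, not a lattice point, on the image under $\gamma$ of a half-plane $\im(\tau)>C$. Then $w\in\kappa\tau+\cO$ for some $\kappa\in\Q$, and
\[
\frac1{2\pi i}\log G(u(\gamma\tau);\gamma\tau)\in-\frac{\overline B_3(\kappa)}{6c}T^2+T\cO+\cO+T^{-1}\cO .
\]
\end{proposition}

\begin{proof}
The function $X(w;\tau)$ is a constant multiple of $X(u(\gamma\tau);\gamma\tau)$, so it is algebraic over $\C(j)$. Thus $w$ defines a section of the Tate curve $\C^\times/q^\Z$ over a punctured disc in $q^{1/M}$, with coordinates meromorphic at the center. Such a section extends to the smooth locus of the minimal regular model. By Kodaira's description of the fibers of type $I_n$ \cite{Ko}, this means that $e(w)$ is a rational power $q^\kappa$ times a unit of $\cO$. This proves the first claim.

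By their product expansions, $\theta(w;\tau)$ and $G(w;\tau)$ are also rational powers of $q$ times units of $\cO$. Applying \eqref{eq:total} to $w$, we see that $H_2:=H_2[w]$ and $H_3:=H_3[w]$ lie in $\cO$. We claim that
\begin{equation}\label{eq:H3}
H_3(\infty)=-\tfrac13\overline B_3(\kappa).
\end{equation}
To check this we may assume that $0\leq\kappa<1$. If $\kappa=0$, then $G(w;\tau)\to1$ and $\dot w\to0$, so \eqref{eq:total} gives $H_3(\infty)=0$. If $0<\kappa<1$, then $A(w)$, $P(w)$, $P'(w)$ tend to $-\frac12$, $\frac1{12}$, $0$. Hence $H_3(\infty)=\frac1{12}(\kappa-\frac12)-\frac13(\kappa-\frac12)^3$, which is \eqref{eq:H3}.

By \eqref{eq:total} and \eqref{eq:H}, the $\tau$-derivative of $\frac1{2\pi i}\log G(u(\gamma\tau);\gamma\tau)$ equals
\begin{multline*}
\frac{T\dot w-cw}{12T^2}-\frac{(T\dot w-cw)^3}{6T^2}+(T\dot w-cw)H_2+TH_3\\
=\frac d{d\tau}\left(\frac w{12T}-\frac{c^2w^3}{6T}\right)+T\left(\dot wH_2+H_3-\frac{\dot w^3}6\right)+cw\left(\frac{\dot w^2}2-H_2\right).
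\end{multline*}
Now $cw\in\kappa T+\cO$. So the expression being differentiated on the right lies in
\[
-\frac{\kappa^3}{6c}T^2+T\cO+\cO+T^{-1}\cO .
\]
The other two terms add up to $Tg_1+g_0$, with $g_0,g_1\in\cO$ and $g_1(\infty)=H_3(\infty)+\frac{\kappa^3}3$. Their primitives lie in $\frac{g_1(\infty)}{2c}T^2+T\cO+\cO$. The terms in $\kappa^3$ cancel, and \eqref{eq:H3} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cusp}]
The exceptional set $Z$ for $h$ consists of zeros and poles of finitely many modular functions. It is therefore disjoint from the image under $\gamma$ of some half-plane $\im(\tau)>C$. On this simply connected domain, $h$ is a finite sum of terms \eqref{eq:term}. We evaluate one such term at $\gamma\tau$.

The function $R(\gamma\tau)$ lies in $\cO[q^{-1}]$. By \eqref{eq:modular}, Proposition \ref{pro:cusp}, and the transformation laws of $\omega$ and $E_2$, the factors $\omega^k$, $E_2^{\,l}$, and $A(v_i)$ give elements of $\cO[q^{-1},T^{\pm1}]$.

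By Proposition \ref{pro:cusp}, we have $Tu(\gamma\tau)\in\xi\tau+\cO^r$ for some $\xi\in\Q^r$. For coordinates that are lattice points this is obvious. It follows that
\[
T\cdot L_j(u)(\gamma\tau)\in\kappa_j\tau+\cO,\qquad\kappa_j:=\rho_j\cdot\xi+a\alpha_j+c\beta_j .
\]
If $j\geq1$ and $L_j(u)$ is not a lattice point, we apply Proposition \ref{pro:cusp} to $G(L_j(u))$ and \eqref{eq:modular} to $\theta(L_j(u))$. If it is a lattice point, then $\kappa_j\in\Z$ and $\overline B_3(\kappa_j)=0$, and we use Lemma \ref{lem:laurent}(2) together with $\gamma\tau=\frac ac-\frac1{cT}$. Finally, $L_0(u)(\gamma\tau)\in\cO+T^{-1}\cO$.

Altogether, the term equals
\[
e\left(\Psi_\gamma(\xi)T^2+Tg_1+g_0+T^{-1}g_{-1}\right)f,\qquad g_i\in\cO,\quad f\in\cO[q^{-1},T^{\pm1}].
\]
Take $\lambda:=g_1(\infty)$ and $\mu:=g_{-1}(\infty)$, and expand the rest of the exponential in powers of $q^{1/M}$. Each coefficient is a Laurent polynomial in $T$. For every fixed $T\neq0$, the series converges in a punctured disc that does not depend on $T$. This proves \eqref{eq:cusp}.
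\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:index}]
Let $\tau_1:=kl\tau$. Sorting the factors of $\Gamma$ by residue classes gives the multiplication formula (see \cite{FV})
\[
\Gamma(z;k\tau,l\tau)=\prod_{m=0}^{l-1}\prod_{n=0}^{k-1}G\left(z+\left(\frac ml+\frac nk-1\right)\tau_1;\tau_1\right).
\]
So the integrand is a gamma product with modular variable $\tau_1$. A weight $\rho$ contributes $kl$ factors $G(\rho\cdot z+\alpha\tau_1+\beta_\rho;\tau_1)$. Their numbers $\alpha$ lie in $(-1,1)$ and add up to $\frac{k+l}2(R_\rho-1)$. A root contributes the inverses of $kl$ such factors, with numbers $\alpha\in[-1,1)$ that add up to $-\frac{k+l}2$.

The poles of $G$ have height at most $-1$, and its zeros have height at least $1$. The integrand is therefore holomorphic near height $0$, and the contour may be moved to a nearby generic height.

The roots do not contribute to the cubic part of $V$, since $\Delta=-\Delta$. Hence the cubic and quadratic parts of $V$ are $\frac{kl}6$ and $\frac{k+l}4$ times the two expressions in \eqref{eq:anomaly}, and they vanish. The linear part is invariant under the Weyl group, so it vanishes because the group is semisimple. Thus the gamma product is strictly balanced.

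The functions $E_2,E_4,E_6$, evaluated at $k\tau$, $l\tau$, or $kl\tau$, belong to $K$. So $h(kl\tau)$ is holonomic by Theorem \ref{thm:ode}, and the logarithmic derivative of the product in front of the integral lies in $K$. Hence $I(k\tau,l\tau)$ is holonomic. As in the proof of Theorem \ref{thm:ode}, it satisfies a linear differential equation over $\C[E_2,E_4,E_6]$.
\end{proof}

\end{document}
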